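\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\begin{document}

\title[Kuiper's theta series and finite samples]{Kuiper's theta series and the sharp Dvoretzky--Kiefer--Wolfowitz inequality for intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kuiper's statistic $V_n$, the largest deviation over all intervals between an empirical measure and its mean, has a lighter tail than its limit law for every sample size:
$\P(\sqrt n\,V_n>x)<2\sum_{j\ge1}(4j^2x^2-1)e^{-2j^2x^2}$
as soon as $x\sqrt n\ge 1.0247\ldots$ This threshold is optimal. In particular we obtain the Dvoretzky--Kiefer--Wolfowitz inequality for intervals with its best constant, the conservativeness of Kuiper's asymptotic test, and bounds on the width and the height of a uniform labelled tree in terms of their limit law.
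\end{abstract}
\maketitle

\section{Introduction}

In \cite{DKW} Dvoretzky, Kiefer and Wolfowitz bounded the deviation of an empirical measure over the class of half-lines. Massart \cite{Massart} showed that their inequality holds for every sample size with the constant dictated by the Brownian bridge, and Reeve \cite{Reeve} has given a short proof. Our subject is the class of all intervals. Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and put
$$V_n=\sup_I\Big|\frac1n\#\{i:U_i\in I\}-|I|\Big|,$$
where $I$ runs over the subintervals of $[0,1]$, or equivalently over the arcs of the circle. This is the discrepancy of the sample, and the statistic of Kuiper's test. Kuiper \cite{Kuiper} proved that $\sqrt n\,V_n$ converges in law to the range $V$ of a Brownian bridge, whose tail is
\begin{equation}\label{theta}
\Theta(x)=\P(V>x)=2\sum_{j\ge1}(4j^2x^2-1)e^{-2j^2x^2},\qquad x>0.
\end{equation}

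One would like to know whether $\Theta(x)$, which is of order $8x^2e^{-2x^2}$, is a valid bound for finite $n$. The inequalities that we know of fall well short of this. Massart's theorem gives $\P(\sqrt n\,V_n>x)\le2e^{-x^2/2}$, where the exponent is four times too small. The general inequalities of Devroye \cite{Devroye} and Talagrand \cite{Talagrand} contain the right factor $e^{-2x^2}$, multiplied by a power of $n$ in the first case and by a power of $x$ and an unspecified constant in the second. Stephens \cite{Stephens} found exact formulas in the two extreme ranges $nV_n\le3$ and $V_n\ge1/2$. Kuiper's correction to \eqref{theta} of order $n^{-1/2}$ is negative, which suggests that the answer is yes, but it gives no guarantee for a given $n$. Indeed the simulations of Paltani \cite{Paltani} show that the corrected formula can underestimate the tail by a factor $30$.

We answer the question completely. Let $L_*=1.0247\ldots$ be the solution in $(1,2)$ of
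$$\log(L-1)+\frac{\pi^2}{2L^2}=1.$$
Then $\P(\sqrt n\,V_n>x)<\Theta(x)$ for all $n\ge1$ and all $x\ge L_*/\sqrt n$, and $L_*$ cannot be lowered. Since $\sqrt n\,V_n\ge1/\sqrt n$ always, only a small neighbourhood of the least possible value is excluded. In the increasing convex order, $\sqrt n\,V_n$ is smaller than $V$ without any restriction.

The two sides of the inequality differ by $O(n^{-1/2})$ only, so every step of the proof has to be exact in the limit. The series \eqref{theta} is a sum over reflected images, and its modular transform is a sum over the modes of an interval. We give an exact finite-$n$ counterpart of each of the two series. We then compare image with image when $x^2\ge5/2$, and mode with mode when $x^2\le5/2$. A termwise matching of a discrete reflection formula with the Brownian one is used by Defosseux \cite{Defosseux} to prove a limit theorem in affine Weyl chambers. Here each term has to satisfy an inequality at fixed $n$.

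The plan is the following. Section \ref{queue} relates $V_n$ to a queue and to random trees, and computes a generating function. Section \ref{background} collects the facts that we need about $\Theta$ and about the polynomials occurring in this generating function. The two expansions are established in section \ref{expansions}. We compare the images in section \ref{images} and the modes in section \ref{modes}. The main theorem and its consequences are in section \ref{domination}.

\section{A queue and two random trees}\label{queue}

Throughout the paper $R_n=nV_n$, so that $1\le R_n\le n$. The content of this section is essentially classical. See Tak\'acs \cite{Takacs} for the maximal workload of a busy period, Hajek \cite{Hajek} for the link between queues and the empirical process, and Chassaing and Marckert \cite{CM} for the link with the width of a tree.

Let $\mathcal T_n$ be uniform among the $n^{n-1}$ rooted trees on $\{1,\dots,n\}$. Denote by $H_n$ its height and by $W_n$ its width, that is, the size of its largest generation. Give the edges independent lengths, uniform on $[0,1]$, and let $H_n^*$ be the largest distance from the root for these lengths.

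\begin{prop}\label{trees}
The variable $R_n$ has the law of $1+H_n^*$, and it is stochastically larger than $W_n$.
\end{prop}
\begin{proof}
Dilate the circle to length $n$. Then $R_n$ is the oscillation of the function on the circle which has slope $-1$ and jumps by $1$ at each sample point. Almost surely the infimum of this function is its left limit at exactly one sample point. Take that point as the origin and subtract the infimum. We get a positive function $Y$ on $[0,n)$ with $Y(0)=1$ and $\max Y=R_n$. By exchangeability and rotation invariance, its $n-1$ other jump times are distributed as independent uniform variables conditioned on the positivity of $Y$. Thus $Y$ is the workload of a queue with Poisson arrivals of rate $1$ and services of length $1$, during a busy period conditioned to contain $n$ customers.

Call a customer a child of the customer who is in service when it arrives. For both service disciplines below, the arrivals during the different services form independent Poisson processes on $[0,1]$. The genealogy is therefore a Poisson Galton--Watson tree conditioned to have $n$ vertices, whose shape is distributed as that of $\mathcal T_n$. The workload does not depend on the discipline.

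Under the preemptive last-in first-out discipline, the workload found by a customer is the workload found by its parent plus the residual service time of the parent. Given the tree, these residual times are independent and uniform, whence $\max Y=1+H_n^*$. Under the first-in first-out discipline, the workload at the moment when a generation starts being served is the size of this generation, whence $W_n\le\max Y$.
\end{proof}

Consider the formal power series
$$T_L(z)=\sum_{n\ge1}\frac{n^{n-1}}{n!}\,\P(R_n\le L)\,z^n,\qquad T(z)=\sum_{n\ge1}\frac{n^{n-1}}{n!}z^n,$$
and recall that $T=ze^T$. For $L>0$, consider also Erlang's polynomial
$$w_L(z)=\sum_{0\le k<L}\frac{(-z)^k(L-k)^k}{k!},$$
and set $w_0=1$. As a continuous function of $L$, it is characterized by
\begin{equation}\label{delay}
w_L=1\quad(0\le L\le1),\qquad \partial_Lw_L=-z\,w_{L-1}\quad(L>1).
\end{equation}

\begin{prop}\label{gf}
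For $L>1$ one has $w_L=\exp(-\int_0^LT_s\,ds)$ and $T_L=z\,w_{L-1}/w_L$.
\end{prop}
\begin{proof}
We have $T_L=0$ for $L<1$. For $L\ge1$, proposition \ref{trees} and the decomposition of a labelled tree at its root give $T_L=z\exp(\int_{L-1}^LT_s\,ds)$. Hence $\exp(-\int_0^LT_s\,ds)$ satisfies \eqref{delay}, and both identities follow.
\end{proof}

\section{Theta series and Erlang polynomials}\label{background}

\subsection{The modular transformation}
The transformation law of Jacobi's theta function gives (see \cite{BPY})
$$1-\Theta(x)=\sqrt{2\pi}\,\frac{\pi^2}{x^3}\sum_{j\ge1}j^2e^{-\pi^2j^2/(2x^2)}.$$
For given $n$ and $L$ we write this as
\begin{equation}\label{modular}
1-\Theta(L/\sqrt n)=\sqrt{2\pi}\,n^{3/2}\sum_{j\ge1}\beta_j,\qquad
\beta_j=\frac{\omega_j^2}{L}\,e^{-n\omega_j^2/2},\quad \omega_j=\frac{\pi j}L.
\end{equation}

\subsection{Characteristic roots}
Let $z>0$, $z\ne1/e$. We recall the standard description of the roots of $\tau e^{-\tau}=z$, which are all simple. There are two real roots $\rho<1<\rho'$ if $z<1/e$, and none otherwise. A root with imaginary part $\theta>0$ has argument $\theta$ modulo $2\pi$. So $\theta\in(2k\pi,(2k+1)\pi)$ for some $k\ge0$, and
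$$\tau=\theta\cot\theta+i\theta,\qquad z=Z(\theta):=\frac{\theta}{\sin\theta}\,e^{-\theta\cot\theta}.$$
Differentiation gives
\begin{equation}\label{logZ}
(\log Z)'(\theta)=|1-\tau|^2/\theta>0.
\end{equation}
Thus $Z$ maps $(2k\pi,(2k+1)\pi)$ bijectively onto $(0,\infty)$ if $k\ge1$, and onto $(1/e,\infty)$ if $k=0$. Denote the corresponding root by $\tau_k$. Every root satisfies $|e^{-\tau}|=z/|\tau|$. For $k\ge1$ and $a\in[0,1]$ we have
\begin{equation}\label{roots}
|\tau_k|=\frac{\theta}{\sin\theta}\ge2\pi k+1,\qquad|1-\tau_k|\ge2\pi,\qquad|a-\tau_k|\le1.16\,|1-\tau_k|.
\end{equation}
Since $7.28<2\pi+1<1.16\cdot2\pi$, it follows that for $L\ge3$
\begin{equation}\label{rootsum}
\sum_{k\ge1}|\tau_k|^{-L}\le\Big(1+1.16^3\sum_{k\ge2}k^{-3}\Big)\,7.28^{-L}\le\tfrac43\cdot7.28^{-L}.
\end{equation}

\begin{lem}\label{residues}
For $z>0$, $z\ne1/e$, and $L>2$,
$$w_L(z)=\sum_{\tau e^{-\tau}=z}\frac{e^{-\tau L}}{1-\tau},$$
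and the series can be differentiated once term by term in $L$ or in $z$.
\end{lem}
\begin{proof}
By \eqref{delay}, for $\Re p$ large,
\begin{equation}\label{laplace}
\int_0^\infty e^{-pL}w_L(z)\,dL=\frac1{p+ze^{-p}}.
\end{equation}
In the inversion formula, close the contour to the left along the lines $\Im p=\pm2\pi N$. On these lines $|p+ze^{-p}|\ge2\pi N$, so their contribution tends to $0$ as $N\to\infty$. The poles are the points $p=-\tau$, and the residues are the terms of the series. By \eqref{roots} and $z\,\partial_z\tau=\tau/(1-\tau)$, the differentiated series converge locally uniformly.
\end{proof}

\section{Two expansions of the law of the discrepancy}\label{expansions}

We fix $n\ge1$ and $L>1$.

\medskip
\paragraph{\bf A sum over images}
Let $S_k$ be the random walk starting from $0$ with steps uniform on $[0,1]$. Let $f_k$ be the density of $S_k$, and let $\nu=\min\{k:S_k>L\}$. Define $m_L(\rho)$ and coefficients $c_{j,k}$ by
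$$m_L(\rho)=\sum_{k\ge1}f_k(L)\rho^k,\qquad m_L(\rho)\,(\E\rho^\nu)^{j-1}=\sum_{k\ge1}c_{j,k}\,\rho^k,\quad j\ge1.$$
The $c_{j,k}$ are nonnegative, and they vanish for $k\le jL$. Put
$$b_k=\prod_{i=0}^{k-1}\Big(1-\frac in\Big),\qquad g(k)=b_k\Big(\frac{k(k+1)}n-1\Big).$$
Both vanish for $k>n$.

\begin{prop}\label{imageformula}
One has $\P(R_n>L)=\sum_{j\ge1}I_j$, where $I_j=\sum_kc_{j,k}\,g(k)$. Moreover $I_j=0$ if $jL\ge n$.
\end{prop}
\begin{proof}
By \eqref{laplace}, the Laplace transform of $L\mapsto e^{\rho L}w_L(\rho e^{-\rho})$ is
$$\frac1{p-\rho(1-e^{-p})}=\frac1p\sum_{k\ge0}\rho^k\Big(\frac{1-e^{-p}}p\Big)^k.$$
This yields the Pollaczek--Khinchine formula
\begin{equation}\label{PK}
e^{\rho L}w_L(\rho e^{-\rho})=\sum_{k\ge0}\rho^k\,\P(S_k\le L)=\frac{1-\E\rho^\nu}{1-\rho}.
\end{equation}
Take the logarithmic derivative in $L$ and substitute $\rho=T(z)$. By proposition \ref{gf},
$$T-T_L=\frac{(1-T)\,m_L(T)}{1-\E T^\nu}=\sum_{j,k}c_{j,k}\,(T^k-T^{k+1}).$$
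Lagrange inversion gives
\begin{equation}\label{lagrange}
\frac{n!}{n^{n-1}}\,[z^n]\,T^k=kb_k,
\end{equation}
and $kb_k-(k+1)b_{k+1}=g(k)$. The last assertion follows from the supports of $c_{j,\cdot}$ and $g$.
\end{proof}

The measure $c_{j,\cdot}$ has mass close to $2$ and is concentrated around $k=2jL$, while $g(k)$ is close to $(k^2/n-1)e^{-k^2/(2n)}$. So $I_j$ is the counterpart of the $j$-th term of \eqref{theta}.

\medskip
\paragraph{\bf A sum over modes}
Let $d=\lceil L\rceil-1$ be the degree of $w_L$.

\begin{prop}\label{modeformula}
The polynomial $w_L$ has simple zeros $0<z_1<\dots<z_d$, the numbers $\gamma_i=\partial_Lw_L(z_i)/(z_i\,\partial_zw_L(z_i))$ are positive, and
\begin{equation}\label{spectral}
\P(R_n\le L)=\frac{n!}{n^{n-1}}\sum_{i=1}^d\gamma_iz_i^{-n}>\sqrt{2\pi}\,n^{3/2}\sum_{i=1}^d\gamma_i(ez_i)^{-n}.
\end{equation}
\end{prop}
\begin{proof}
Fix $z>0$. Suppose that $s\mapsto w_s(z)$ vanishes at $a>1$ and has a constant nonzero sign on $[a-1,a)$, as is the case at its first zero. By \eqref{delay} it has the opposite sign on $(a,a+1]$, so its next zero, if there is one, satisfies the same hypothesis. By induction, $w_a(z)=0$ implies $w_{a-1}(z)w_{a+1}(z)<0$.

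Therefore $w_L,w_{L-1},\dots,w_{L-d}=1$ is a Sturm sequence on $z>0$. Its number of sign changes can vary only at a zero of $w_L$, and by at most one. This number is $0$ at $z=0$ and $d$ for large $z$. Hence $w_L$ has $d$ distinct positive zeros, and at each of them $w_L/w_{L-1}$ passes from positive to negative values. By \eqref{delay}, $\gamma_i=-w_{L-1}(z_i)/\partial_zw_L(z_i)>0$. Proposition \ref{gf} now gives $T_L(z)=\sum_i\gamma_iz/(z_i-z)$. We conclude by extracting the coefficient of $z^n$ and using Stirling's lower bound for $n!$.
\end{proof}

\section{Comparison of the images}\label{images}

In this section $L^2\ge\frac52n$. As the $c_{j,k}$ are nonnegative, we can estimate $I_j$ by bounding $g$ by a geometric sequence. For $s>0$ put
$$\Lambda(s)=\coth s-\frac1s,\qquad B(s)=\log\frac{e^{2s}-1}{2s}.$$
Then $B'=1+\Lambda$ and $e^{-B(s)}=1-s+s\Lambda(s)$. The Langevin function $\Lambda$ is increasing and concave, it vanishes at $0$, and Lambert's continued fraction gives
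\begin{equation}\label{langevin}
\frac{s}{3+s^2/5}\le\Lambda(s)\le\frac s3,\qquad\text{whence}\quad B(s)\le s+\frac{s^2}6.
\end{equation}

\begin{lem}\label{renewal}
Let $r>0$, $\rho=e^{-B(r)}$ and $L\ge3$. Then $\E\rho^\nu\le e^{-2rL}$ and
$$m_L(\rho)\le2e^{-2rL}\Big(\frac1{1+\Lambda(r)}+1.55\Big(\frac{r+r\coth r}{7.28}\Big)^L\Big).$$
\end{lem}
\begin{proof}
The first bound is Lundberg's inequality: stop the positive martingale $\rho^ke^{2rS_k}$ at time $\nu$. For the second one, let $z=\rho e^{-\rho}$. The other real root is
$$\rho'=\rho+2r=r+r\coth r=1+r(1+\Lambda(r)).$$
By \eqref{PK} and lemma \ref{residues},
$$m_L(\rho)=\partial_L\big(e^{\rho L}w_L(z)\big)=\sum_\tau\frac{\rho-\tau}{1-\tau}\,e^{(\rho-\tau)L}.$$
The root $\rho$ contributes $0$, and $\rho'$ contributes $2e^{-2rL}/(1+\Lambda(r))$. The remaining roots are the $\tau_k$, $k\ge1$, and their conjugates. They satisfy $|e^{(\rho-\tau)L}|=e^{-2rL}(\rho'/|\tau|)^L$, and we apply \eqref{roots} and \eqref{rootsum}.
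\end{proof}

\begin{lem}\label{birthday}
For $n\ge6$, $2\le k\le n$ and $s>0$,
$$\log b_k\le-(k-0.6)B(s)+ns^2\Big(\frac12-\frac{\Lambda(s)^2}4\Big).$$
\end{lem}
\begin{proof}
Let $1\le i\le n-1$ and $m=n-i$. Since $\log(1+v)\ge v-v^2$ for $v\ge-0.4$,
\begin{align*}
\int_{i-0.6}^{i+0.4}\log\Big(1-\frac tn\Big)dt-\log\Big(1-\frac in\Big)
&=\int_{-0.4}^{0.6}\log\Big(1+\frac um\Big)du\\
&\ge\frac{0.1}m-\frac{0.094}{m^2}>0.
\end{align*}
For $i=1$ the lower bound is at least $0.081/(n-1)$, whereas $\int_0^{0.4}\log(1-t/n)\,dt\ge-0.08/(n-0.4)$. Summing over $1\le i\le k-1$, we get
$$\log b_k\le\int_0^{k-0.6}\log\Big(1-\frac tn\Big)dt=-n\,h\Big(\frac{k-0.6}n\Big),$$
where $h(t)=t+(1-t)\log(1-t)$. The convex function $h$ lies above its tangent of slope $B=B(s)$, that is, $h(t)\ge tB-(B-1+e^{-B})$. Finally
$$B(s)-1+e^{-B(s)}=\int_0^su\,(1-\Lambda(u)^2)\,du\le\frac{s^2}2-\frac{s^2\Lambda(s)^2}4,$$
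because $\Lambda(u)\ge u\Lambda(s)/s$ on $[0,s]$.
\end{proof}

\begin{lem}\label{oneimage}
If $n\ge6$ and $L^2\ge\frac52n$, then for every $j\ge1$
$$I_j<2\Big(\frac{4j^2L^2}n-1\Big)e^{-2j^2L^2/n}.$$
\end{lem}
\begin{proof}
The right-hand side is positive, so we may assume that $jL<n$. Put
$$s=\frac{2jL}n\in(0,2),\qquad \xi=ns^2=\frac{4j^2L^2}n,\qquad y=\Lambda(s).$$
The hypotheses give
\begin{equation}\label{constraints}
\xi\ge10,\qquad \xi\ge6s^2,\qquad L\ge5/s,\qquad L\ge\sqrt{15}>3.87.
\end{equation}
We choose
$$p=\frac{2\xi}{\xi-1},\qquad r=\frac{\xi-3}{\xi-1}\,s,\qquad q=\frac{B(s)-B(r)}{s-r},\qquad\rho=e^{-B(r)},$$
so that $s-r=p/(ns)=2s/(\xi-1)$ and $2rjL=\xi-p$.

Let $X=(k+\frac12)/(ns)$. Bernoulli's inequality, followed by $qX\le e^{qX-1}$, gives
$$\frac{k(k+1)}n-1\le\xi X^2-1\le(\xi-1)X^p\le(\xi-1)\,q^{-p}e^{-p}e^{(k+\frac12)(B(s)-B(r))}.$$
We multiply this by the bound of lemma \ref{birthday}. Since $g(1)<0$ and $g(k)=0$ for $k>n$, we obtain for all $k\ge1$
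$$g(k)\le(\xi-1)\,\rho^k\exp\Big(-p-p\log q+\frac{qs}{\xi-1}+0.6B(s)+\frac\xi2-\frac{\xi y^2}4\Big).$$
We sum against $c_{j,k}$ and apply lemma \ref{renewal}. As $r\le s$, the result is $I_j\le2(\xi-1)e^{-\xi/2}e^\Psi$, with
$$\Psi=-\log(1+\Lambda(r))-p\log q+\frac{qs}{\xi-1}+0.6B(s)-\frac{\xi y^2}4+\varepsilon,$$
$$\varepsilon=1.55\,(1+y)\Big(\frac{s+s\coth s}{7.28}\Big)^L.$$

We have to show that $\Psi<0$. The number $q-1$ is the mean of $\Lambda$ on $[r,s]$. Since $\Lambda$ is increasing and concave and $\xi\ge10$,
$$\Lambda(r)\ge\frac79\,y,\qquad\frac{\xi-2}{\xi-1}\,y\le q-1\le y,\qquad p\,\frac{\xi-2}{\xi-1}\ge\frac{160}{81}.$$
The inequality $\log(1+v)\ge v-v^2/2$, for $v\ge0$, then gives
$$\log(1+\Lambda(r))+p\log q\ge\frac79y-\frac{49}{162}y^2+\frac{160}{81}y\Big(1-\frac y2\Big)\ge2.753\,y-1.291\,y^2.$$
By \eqref{langevin} we have $s\le(3+s^2/5)y\le3.8\,y$, so
\begin{align*}
\frac{qs}{\xi-1}+0.6B(s)&\le s\Big(\frac{1+y}9+0.6+0.1s\Big)\\
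&\le\Big(3+\frac{s^2}5\Big)(0.712+0.1s)\,y+0.423\,y^2.
\end{align*}
Altogether $\Psi/y\le A+\varepsilon/y$, where
$$A=-0.617+0.3s+0.1424s^2+0.02s^3-\Big(\frac\xi4-1.72\Big)y.$$

Suppose that $s\le1.3$. Then $y\ge s/3.34$ and $s+s\coth s\le0.39\cdot7.28$. From $\xi\ge10$ and $L\ge5/s$ we get
$$A\le-0.617+0.067s+0.1424s^2+0.02s^3,\qquad\frac\varepsilon y\le1.55\Big(1+\frac{3.34}s\Big)0.39^{5/s}.$$
Both bounds increase with $s$. At $s=1.3$ they are less than $-0.24$ and $0.16$ respectively, so $\Psi<0$.

Suppose that $1.3\le s<2$. Then $y\ge0.389$, and the two other inequalities of \eqref{constraints} give
$$A\le0.053+0.3s-0.441s^2+0.02s^3,\qquad\frac\varepsilon y\le5.54\Big(\frac{s+s\coth s}{7.28}\Big)^{3.87}.$$
On $[1.3,2]$ the first bound decreases and the second one increases. Evaluating them at the appropriate endpoints, we find
$$\begin{array}{c|ccc}
s&[1.3,\,1.5]&[1.5,\,1.75]&[1.75,\,2]\\\hline
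A<&-0.25&-0.42&-0.66\\
\varepsilon/y<&0.22&0.37&0.59
\end{array}$$
and again $\Psi<0$.
\end{proof}

\begin{prop}\label{tail}
If $L^2\ge\frac52n$, then $\P(R_n>L)<\Theta(L/\sqrt n)$.
\end{prop}
\begin{proof}
For $n\ge6$ we sum lemma \ref{oneimage} over $j$. If $L\ge n$ the probability is $0$. There remain the cases $n\in\{3,4,5\}$ with $\frac52\le x^2<5$, where $x=L/\sqrt n$. Here $2L>n$, so only $I_1$ occurs. Since $f_k(L)\le(k-L)_+^{k-1}/(k-1)!$, the probability is at most
$$\frac{(3-L)_+^2}3,\qquad\frac{(4-L)_+^3}{16},\qquad\frac{(5-L)_+^4+12\,(4-L)_+^3}{125}$$
for $n=3,4,5$ respectively. At $x^2=2.5,\ 3,\ 3.5,\ 4$, the largest of these three bounds is less than $0.047,\ 0.014,\ 0.004,\ 0.001$. At $x^2=3,\ 3.5,\ 4,\ 5$, the first term of \eqref{theta} already exceeds $0.054,\ 0.023,\ 0.010,\ 0.0017$. Both tails decrease with $x$, so the inequality holds on each of the four intervals.
\end{proof}

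\section{Comparison of the modes}\label{modes}

In this section $L^2\le\frac52n$. We put $c=\pi^2/5=1.9739\ldots$, so that $n\omega_j^2/2\ge c$ and $\beta_j/\beta_1\le j^2e^{-c(j^2-1)}$. In particular
\begin{equation}\label{highmodes}
\sum_{j\ge2}j^2\beta_j<0.043\,\beta_1,\qquad\sum_{j\ge2}\beta_j<0.011\,\beta_1.
\end{equation}
All the terms of \eqref{spectral} are positive. It is therefore enough to match the low modes, with a gain on the first one that pays for the unmatched $\beta_j$.

\begin{lem}\label{onemode}
To each $j\ge1$ with $3j^2\le L$ one can associate a zero $z_i$ of $w_L$, distinct values of $j$ giving distinct zeros, in such a way that
$$\gamma_i(ez_i)^{-n}\ge\beta_j\exp\Big(\frac{0.27}L-\frac{0.67}{L^2}\Big).$$
\end{lem}
\begin{proof}
We look for the zero in the form $z=Z(\theta)$ with $0<\theta\le\pi/3$. Let $\ell=1/\theta-\cot\theta$ and $\phi=\arctan\ell$. The Taylor series $\ell=\theta/3+\theta^3/45+\cdots$ has nonnegative coefficients. Evaluating it at $\pi/3$, we get
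$$1+\frac{\theta^2}{15}\le\frac{3\ell}\theta\le1+0.075\,\theta^2,\qquad\frac{\theta^2}9\le\ell^2\le0.131\,\theta^2.$$
Hence $\frac{15}{16}\le3\ell/(\theta(1+\ell^2))\le1$. Since $\ell'=1+\ell^2-2\ell/\theta$, this means that
\begin{equation}\label{phase}
\tfrac13\le\phi'\le\tfrac38.
\end{equation}

We have $1-\tau_0=-i|1-\tau_0|e^{i\phi}$ and $|1-\tau_0|^2=\theta^2(1+\ell^2)$. With $\sigma=\Re\tau_0\in(0,1)$, lemma \ref{residues} reads
$$F(L,\theta):=\tfrac12|1-\tau_0|\,e^{\sigma L}\,w_L(Z(\theta))=\sin(\theta L+\phi)+G,$$
$$G=|1-\tau_0|\,\Re\sum_{k\ge1}\frac{e^{(\sigma-\tau_k)L}}{1-\tau_k}.$$
Here $|\tau_0|\le1.21$ and $|1-\tau_0|\le1.07\,\theta\le1.13$. Since $|e^{\sigma-\tau_k}|=|\tau_0|/|\tau_k|$ and $L\ge3$, inequality \eqref{rootsum} gives
$$\sum_{k\ge1}|e^{(\sigma-\tau_k)L}|\le\kappa:=\tfrac43\cdot6^{-L},\qquad\kappa\le0.0062,\qquad\kappa\le\frac{0.056}{L^2}.$$
By \eqref{logZ}, $\partial_\theta\tau_k=\theta^{-1}|1-\tau_0|^2\,\tau_k/(1-\tau_k)$. Its modulus is at most $1.3$ for $k=0$ and at most $1.41$ for $k\ge1$. Using \eqref{roots} we obtain
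$$|G|\le0.171\,\theta\kappa,\qquad|\partial_LG|\le1.25\,\theta\kappa,$$
$$|\partial_\theta G|\le\frac\kappa{2\pi}\Big(1.3+1.13\Big(2.71L+\frac{1.41}{2\pi}\Big)\Big)\le0.6\,L\kappa.$$

Now let $\theta=\pi j/(L+a)$ with $0.332\le a\le0.377$. Then $\theta\le\pi/3$ and $\theta L+\phi=\pi j+(\phi-a\theta)$. By \eqref{phase}, $|\phi-a\theta|<0.05$. Moreover $\phi-a\theta$ is at least $0.0013\,\theta$ for $a=0.332$, and at most $-0.002\,\theta$ for $a=0.377$. As $|G|<0.0011\,\theta$, the function $F$ vanishes for some $a$ in between. We fix such an $a$ and let $z_i=Z(\theta)$. This zero determines $j$, because $\theta L+\phi$ is within $0.05$ of $\pi j$.

At this zero $C:=|\cos(\theta L+\phi)|>0.998$, and
$$\gamma_i=\frac{|1-\tau_0|^2}{\theta}\,\frac{\partial_LF}{\partial_\theta F}
\ge\frac{\theta^2(1+\ell^2)}{L+3/8}\cdot\frac{C-1.25\,\kappa}{C+0.6\,\kappa}
\ge\frac{\theta^2(1+\ell^2)}{L}\,e^{-3/(8L)-2\kappa}.$$
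By \eqref{logZ}, and because $\ell(u)/u$ increases,
$$\log(ez_i)=\int_0^\theta u\,(1+\ell(u)^2)\,du\le\frac{\theta^2}2\Big(1+\frac{\ell^2}2\Big).$$
Write $\theta^2=e^{-t}\omega_j^2$, with $t=2\log(1+a/L)$. Then
$$\frac{0.664}L-\frac{0.111}{L^2}\le t\le0.26.$$
Since $\theta^2\le\pi^2/(3L)$, we have $\ell^2/2\le0.22/L\le t$, and so $e^{-t}(1+\ell^2/2)\le1$. We may therefore replace $n\omega_j^2/2$ by its lower bound $c$, which gives
$$\log\frac{\gamma_i(ez_i)^{-n}}{\beta_j}\ge-t+\log(1+\ell^2)-\frac3{8L}-2\kappa+c\Big(1-e^{-t}\Big(1+\frac{\ell^2}2\Big)\Big).$$
The terms containing $\ell$ have a nonnegative sum, because $c<2$ and
$$\log(1+\ell^2)\ge\frac{\ell^2}{1+\ell^2/2}\ge e^{-t}\ell^2.$$
Finally $c(1-e^{-t})-t\ge0.973\,t-t^2$. This polynomial increases on $[0,0.26]$, so it is at least $0.646/L-0.55/L^2$. Subtracting $0.375/L+0.112/L^2$ completes the proof.
\end{proof}

For $L<3$ the zeros are explicit, and \eqref{spectral} reduces to formulas of Stephens \cite{Stephens}. For $1<L\le3$ put $\Delta(L)=\pi^2/(2L^2)-\log(ez_1)$. The definition of $\gamma_i$ shows that $\gamma_i=-\partial_L\log z_i$. Thus
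\begin{equation}\label{ratio}
\frac{\gamma_1(ez_1)^{-n}}{\beta_1}=\frac{\gamma_1L^3}{\pi^2}\,e^{n\Delta(L)},\qquad\Delta'(L)=\gamma_1-\frac{\pi^2}{L^3}.
\end{equation}

\begin{lem}\label{smallL}
The function $\Delta$ has a unique zero $L_*$ in $(1,2]$, and it is negative on $(1,L_*)$. If $L_*\le L<3$ and $n>L$, then $\gamma_1(ez_1)^{-n}>1.02\,\beta_1$.
\end{lem}
\begin{proof}
For $1<L\le2$ we have $z_1=\gamma_1=1/(L-1)$, so
$$\Delta(L)=\log(L-1)-1+\frac{\pi^2}{2L^2}.$$
The derivative has the sign of the convex function $L^3-\pi^2(L-1)$, which is positive at $1$ and negative at $2$. Hence $\Delta$ first increases from $-\infty$ and then decreases. Since $\Delta(1.05)>\Delta(2)>0.23$, the first assertion follows, and $\Delta>0.23$ on $[1.05,2]$. On $[L_*,1.05]$ the ratio \eqref{ratio} is at least $20/\pi^2$. On $[1.05,2]$ we use $L^3/(L-1)\ge27/4$ and $n\ge2$, and the ratio is at least $27e^{0.46}/(4\pi^2)>1.08$.

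For $2<L<3$ put $v=3-L$. The numbers $\mu_i=1/z_i$ and their derivatives in $L$ are
$$\mu_{1,2}=\tfrac12\big(2-v\pm\sqrt{2-v^2}\big),\qquad\mu_{1,2}'=\tfrac12\big(1\pm v/\sqrt{2-v^2}\big).$$
One has $\gamma_i\mu_i^3=\mu_i'\mu_i^2$ and $\mu_1'\mu_1^2+\mu_2'\mu_2^2=(3-v^2)/2$. As $0\le\mu_2'\le\frac12$ and $0\le\mu_2\le1-1/\sqrt2$,
$$\gamma_1\mu_1^3\ge1.457-v^2/2\ge1.457\,e^{-0.421v^2}.$$
The last inequality holds at $v=0$ and $v=1$, hence in between by convexity in $v^2$. The function $M=\pi^{-2}L^3e^{3\pi^2/(2L^2)-3}$ exceeds $0.705$ at $L=3$, and
$$\frac{d}{dv}\log M=\frac{3(\pi^2-L^2)}{L^3}\ge\frac{\pi^2-9}9+\frac{2v}3.$$
So $M\ge0.705\,e^{0.096v+v^2/3}\ge0.705\,e^{0.429v^2}$, and
$$\frac{\gamma_1L^3}{\pi^2}\,e^{3\Delta(L)}=\gamma_1\mu_1^3\,M>1.02.$$
By \eqref{ratio}, this forces $\Delta'>0$ at any zero of $\Delta$ in $(2,3)$. Since $\Delta(2)>0$, there cannot be a first such zero, so $\Delta>0$ on $(2,3)$. The last inequality therefore remains true when $3\Delta$ is replaced by $n\Delta$ with $n\ge3$.
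\end{proof}

\begin{prop}\label{bulk}
If $L\ge L_*$ and $L^2\le\frac52n$, then $\P(R_n>L)<\Theta(L/\sqrt n)$.
\end{prop}
\begin{proof}
We may assume that $L<n$. By \eqref{modular} and \eqref{spectral}, it suffices to show that $\sum_i\gamma_i(ez_i)^{-n}\ge\sum_j\beta_j$. For $L<3$ this follows from lemma \ref{smallL} and \eqref{highmodes}. For $3\le L\le12$ it follows from \eqref{highmodes} and lemma \ref{onemode} with $j=1$, since $0.27/L-0.67/L^2>0.015$ on this interval. For $L\ge12$, lemma \ref{onemode} gives
$$\sum_i\gamma_i(ez_i)^{-n}\ge\sum_{3j^2\le L}\beta_j+\frac{0.21}L\,\beta_1,$$
while by \eqref{highmodes}
\[\sum_{3j^2>L}\beta_j\le\frac3L\sum_{j\ge2}j^2\beta_j<\frac{0.13}L\,\beta_1.\qedhere\]
\end{proof}

\section{Domination by the limit law}\label{domination}

\begin{theo}\label{main}
For every $n\ge1$ and every $L\ge L_*$,
$$\P(nV_n>L)<\Theta(L/\sqrt n).$$
For each $L\in(0,L_*)$ the reverse inequality holds for all large $n$. Moreover, for every $n\ge1$ and every nondecreasing convex function $f$,
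$$\E f(\sqrt n\,V_n)\le\E f(V).$$
\end{theo}
\begin{proof}
Propositions \ref{tail} and \ref{bulk} give the first assertion. If $L\le1$ and $n\ge2$, then $\P(R_n\le L)=0$. If $1<L<L_*$, the sum \eqref{spectral} has a single term and $\Delta(L)<0$. By \eqref{ratio} and Stirling's formula, $\P(R_n\le L)/(1-\Theta(L/\sqrt n))$ then tends to $0$. This proves the second assertion.

For the third one, it is enough to show that $\E(R_n-L)_+\le\E(\sqrt n\,V-L)_+$ for all real $L$. For $L\ge L_*$ we integrate the first assertion. To treat $L<L_*$ we compute $\E R_n$. By proposition \ref{gf} and \eqref{PK}, coefficient by coefficient,
$$\int_0^\infty(T-T_s)\,ds=\lim_{L\to\infty}\log(e^{TL}w_L)=-\log(1-T).$$
So \eqref{lagrange} gives $\E R_n=\sum_{k=1}^nb_k=\frac{n!}{n^n}\sum_{i<n}\frac{n^i}{i!}$. Answering a question of Ramanujan, Szeg\H o \cite{Szego} proved that $\sum_{i<n}\frac{n^i}{i!}+\frac13\frac{n^n}{n!}<\frac{e^n}2$ for all $n\ge1$. As $\E V=\sqrt{\pi/2}$, we get
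$$\E R_n<\sqrt{\pi n/2}\;e^{1/(12n)}-\tfrac13<\sqrt n\,\E V-0.2.$$
Since $R_n\ge1$ and $L_*<1.05$, we have for $L<L_*$
\[\E(R_n-L)_+\le\E R_n-L+0.05<\E(\sqrt n\,V-L)\le\E(\sqrt n\,V-L)_+.\qedhere\]
\end{proof}

One has $\Theta(L_*/\sqrt2)>0.99$. So Kuiper's test with its asymptotic critical value is conservative for every $n\ge2$ and every level up to $0.99$. The theorem also gives the counterpart of Massart's inequality.

\begin{cor}
Let $P_n$ be the empirical measure of $n$ independent variables with an arbitrary law $P$ on $\R$. For $x\ge1$,
$$\P\Big(\sqrt n\,\sup_I|P_n(I)-P(I)|>x\Big)<\Theta(x)<8x^2e^{-2x^2},$$
where $I$ runs over all intervals. No bound independent of $n$ and $P$ can be smaller than $\Theta(x)$, and the constant $8$ is optimal.
\end{cor}
\begin{proof}
Realize the sample as the image of $U_1,\dots,U_n$ under the quantile function of $P$. The preimage of an interval is an interval, so the supremum is at most $V_n$. The probability vanishes for $n=1$, and $x\sqrt n>L_*$ for $n\ge2$. The second inequality holds because $\sum_{j\ge2}4j^2x^2e^{-2(j^2-1)x^2}<1$ for $x\ge1$. For the optimality, take $P$ uniform and let $n\to\infty$, then $x\to\infty$.
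\end{proof}

We finally return to the tree $\mathcal T_n$. Both $W_n/\sqrt n$ and $H_n/(2\sqrt n)$ converge in law to $V$. Addario-Berry, Devroye and Janson \cite{ADJ} proved sub-Gaussian bounds on the width and the height, uniform in $n$, for all conditioned critical Galton--Watson trees with finite variance, and they asked for explicit constants. For labelled trees the limit law itself is a bound.

\begin{cor}
For every $n\ge1$, every $L\ge L_*$ and every integer $h\ge1$,
$$\P(W_n>L)<\Theta\Big(\frac L{\sqrt n}\Big),\qquad\P(H_n\ge h)<2\,\Theta\Big(\frac{h+2}{2\sqrt n}\Big).$$
For every nondecreasing convex function $f$,
$$\E f\Big(\frac{W_n}{\sqrt n}\Big)\le\E f(V),\qquad\E f\Big(\frac{H_n+2}{2\sqrt n}\Big)\le\E f(V).$$
\end{cor}
\begin{proof}
The statements on $W_n$ follow from proposition \ref{trees} and theorem \ref{main}. Given $\mathcal T_n$, the length of a path of $h$ edges is symmetric about $h/2$. Hence
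$$\P(H_n\ge h)\le2\,\P(H_n^*>h/2),\qquad\E(H_n^*\mid\mathcal T_n)\ge H_n/2.$$
Since $1+H_n^*$ has the law of $nV_n$, theorem \ref{main} and Jensen's inequality give the statements on $H_n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADJ} L. Addario-Berry, L. Devroye and S. Janson, \emph{Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees}, Ann. Probab. 41 (2013), 1072--1087.
\bibitem{BPY} P. Biane, J. Pitman and M. Yor, \emph{Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions}, Bull. Amer. Math. Soc. 38 (2001), 435--465.
\bibitem{CM} P. Chassaing and J.-F. Marckert, \emph{Parking functions, empirical processes, and the width of rooted labeled trees}, Electron. J. Combin. 8 (2001), R14.
\bibitem{Defosseux} M. Defosseux, \emph{Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers}, arXiv:1410.7229.
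\bibitem{Devroye} L. Devroye, \emph{Bounds for the uniform deviation of empirical measures}, J. Multivariate Anal. 12 (1982), 72--79.
\bibitem{DKW} A. Dvoretzky, J. Kiefer and J. Wolfowitz, \emph{Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator}, Ann. Math. Statist. 27 (1956), 642--669.
\bibitem{Hajek} B. Hajek, \emph{A queue with periodic arrivals and constant service rate}, in Probability, Statistics and Optimisation (F. P. Kelly, ed.), Wiley, 1994.
\bibitem{Kuiper} N. H. Kuiper, \emph{Tests concerning random points on a circle}, Indag. Math. 22 (1960), 38--47.
\bibitem{Massart} P. Massart, \emph{The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality}, Ann. Probab. 18 (1990), 1269--1283.
\bibitem{Paltani} S. Paltani, \emph{Searching for periods in X-ray observations using Kuiper's test. Application to the ROSAT PSPC archive}, Astron. Astrophys. 420 (2004), 789--797.
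\bibitem{Reeve} H. W. J. Reeve, \emph{A short proof of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality}, arXiv:2403.16651.
\bibitem{Stephens} M. A. Stephens, \emph{The goodness-of-fit statistic $V_N$: distribution and significance points}, Biometrika 52 (1965), 309--321.
\bibitem{Szego} G. Szeg\H o, \emph{\"Uber einige von S. Ramanujan gestellte Aufgaben}, J. London Math. Soc. 3 (1928), 225--232.
\bibitem{Takacs} L. Tak\'acs, \emph{Combinatorial Methods in the Theory of Stochastic Processes}, Wiley, 1967.
\bibitem{Talagrand} M. Talagrand, \emph{Sharper bounds for Gaussian and empirical processes}, Ann. Probab. 22 (1994), 28--76.
\end{thebibliography}

\end{document}
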